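# Complete spectrum of the q-deformed supersymmetric t-J model and of $U_q[sl(m|n)]$ chains with non-diagonal open boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum of the double-row transfer matrix of the $q$-deformed supersymmetric t-J model with non-diagonal boundary fields, imposing no relation between the two boundaries. The result extends to $U_q[sl(m|n)]$ chains, $m>n$, whose two $K$-matrices may belong to different reflections of the affine Dynkin diagram. For generic $q$ and boundary parameters we prove that the eigenvalues correspond one to one, with multiplicities, to the solutions of a system of first-order Baxter congruences. The homogeneous chain is included.

*Keywords:* Bethe Ansatz, Lattice Models, Open Boundary Conditions

## 1 Introduction

The one-dimensional t-J model is integrable at its supersymmetric point [1], and so is its anisotropic deformation based on $U_q[sl(2|1)]$. Sklyanin's construction [2] gives integrable open versions of both models. For diagonal boundary terms they were solved in [3].

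Non-diagonal boundaries of the isotropic model were introduced by Galleas [4]. He found the eigenvalues with at most one electron for arbitrary boundary parameters. With two non-diagonal boundaries, the other sectors required a constraint between the two ends. He also proposed the $q$-deformed model as an open problem. The constraint was later removed by the off-diagonal Bethe ansatz [5], Bethe states were constructed in [6], and completeness was tested numerically in [7]. These works all concern the isotropic model.

For trigonometric chains of higher rank, the closest result we know is the inhomogeneous $T$-$Q$ relation of Li *et al.* [8]. It treats $SU_q(3)$ with $K$-matrices of the same kind at both ends. Proofs of completeness are available for inhomogeneous open XXZ and rational chains by separation of variables [9], and for closed rational chains through Wronskian equations [10]. We have found no solution of the $q$-deformed t-J model with non-diagonal boundaries, nor of higher-rank chains with non-diagonal $K$-matrices of different kinds at the two ends.

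Here we solve both problems and prove that the solution is complete. When the two $K$-matrices are of different kinds, the boundaries mix the local states along long paths and cycles, and there may be no conserved $U(1)$ charge at all. We therefore use no reference state and no nesting. We read the double-row monodromy matrix as a difference equation and compare it with the same equation for the empty chain. The idea of extracting Baxter functions from such an equation is due to Chervov and Talalaev [11].

Section 2 describes the $K$-matrices, the transfer matrix and the hamiltonian. Section 3 contains the theorem, its proof and the Bethe equations of the t-J model. Section 4 gives concluding remarks, and two auxiliary computations are placed in the appendices.

## 2 Solutions of the Reflection Equation

Let $N=m+n\ge2$, $d=m-n\geq 1$ and $\lambda=q-q^{-1}$. The space $V$ has a basis $e_i$, $i\in I$, where $I$ consists either of the integers or of the half-odd integers in $(-N/2,N/2]$. There are $m$ even labels, with $\epsilon_i=1$, and $n$ odd labels, with $\epsilon_i=-1$. We put $\epsilon_{ij}=-1$ if both labels are odd and $\epsilon_{ij}=1$ otherwise. The symbol $[P]$ is $1$ if $P$ is true and $0$ otherwise.

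The Perk–Schultz matrix [12] is $\check R(x)=xg-g^{-1}$, where

$$
g(e_i\otimes e_j)=\begin{cases}\epsilon_iq^{\epsilon_i}\,e_i\otimes e_i,& i=j,\\ \epsilon_{ij}\,e_j\otimes e_i+\lambda[i>j]\,e_i\otimes e_j,& i\ne j.\end{cases}\tag{1}
$$

The eigenvalues of $g$ are $\mu=q$ and $\mu=-q^{-1}$. Both satisfy $\mu-\mu^{-1}=\lambda$. The reflection equation is

$$
\check R(x/y)K(x)\check R(xy)K(y)=K(y)\check R(xy)K(x)\check R(x/y),\tag{2}
$$

where $K$ acts on the second factor for the right end and on the first factor for the left end.

Take nonzero parameters $\kappa,\nu,\xi_j$ with $\xi_j\xi_{-j}=1$. Put $\alpha=\nu-\nu^{-1}$, $\beta=\kappa-\kappa^{-1}$ and

$$
K(z)=(z-z^{-1})k(z)+\alpha+\beta z^{-1},\qquad \varphi(z)=\kappa z-(\kappa z)^{-1}+\alpha ,\tag{3}
$$

$$
ke_j=\xi_je_{-j}+\beta[j>0]e_j\quad(0<|j|<N/2),\qquad ke_0=\kappa e_0,\qquad ke_{N/2}=(\beta+\nu z)e_{N/2}.\tag{4}
$$

The normalized matrix $\mathcal K=K/\varphi$ satisfies $\mathcal K(z)\mathcal K(1/z)=1$ and $\mathcal K(\pm1)=1$. Matrices of this form are known from [13], and in the graded case from [14].

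We shall often use the principal gauge. With $G(z)=\mathrm{diag}(z^{i/N})$ it is the replacement

$$
\check R(x)\to G_1(x)^{-1}\check R(x)G_2(x),\qquad K^+\to G^{-1}K^+G^{-1},\qquad K^-\to GK^-G ,\tag{5}
$$

where $K^+$ and $K^-$ refer to the right and left ends. It preserves (2) and makes $\check R$ covariant under cyclic shifts of the labels. In this gauge the leading coefficients of $\check R$ and $K$ at $0$ and $\infty$ are invertible monomial matrices. For $\check R$ at $\infty$ we get the graded permutation with an extra weight $q^{\epsilon_i}$ on $e_i\otimes e_i$. For $K$ we get $k_\infty:e_j\mapsto\xi_je_{-j}$, with labels read modulo $N$ and with $\xi_0=\kappa$, $\xi_{N/2}=\nu$.

The matrix (3) solves (2) at the right end. Indeed, the equation splits into blocks involving at most two orbits of $j\mapsto-j$.

- If $N/2$ does not occur, then $k^2=\beta k+1$ and $gkgk=kgkg$. Up to a rescaling of the basis, the block is a module of the Hecke algebra of type $B_2$ induced from a character of a parabolic subalgebra. Then (3) is the Baxterization of [15].
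- If $N/2$ occurs and $0$ does not, shift the labels by $N/2$. In the principal gauge this exchanges $\kappa$ and $\nu$ and gives the previous case.
- On the labels $0,N/2$ we have the usual diagonal solution, whose entries have the ratio $(\kappa+\nu z)/(\kappa+\nu/z)$.

We let $K^+$ be (3) with parameters $\kappa_+,\nu_+,\xi^+_j$. For the left end we choose any integer $0\le c<N$ and write $i+Nl_i=c/2-j$, with $l_i\in\mathbb Z$ and $j\in(-N/2,N/2]$. We form (3) in the labels $j$, with parameters $\kappa_-,\nu_-,\xi_j^-$, and multiply it on both sides by $\mathrm{diag}(z^{l_i})$. This defines $K^-$. It solves (2) by cyclic covariance, and because $g$ is unchanged when both the factors and the order of the labels are reversed. In the principal gauge $K^-$ carries an overall factor $z^{c/N}$.

Thus $K^+$ couples $i$ to $-i$, and $K^-$ couples $i$ to $c-i$, modulo $N$. We require both reflections to preserve the grading.

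Let $\delta=\gcd(c,N)$ and $s=N/\delta$. A *class* is a set of $s$ labels congruent modulo $\delta$. The orbits of the two reflections are the *components* $\gamma=O\cup(-O)$, where $O$ is the class of a label $i_\gamma$ with $0\le i_\gamma\le\delta/2$.

- If $O=-O$, we call $\gamma$ a *path*. It has $N_\gamma=s$ labels and two ends, each of which is a fixed label of one reflection.
- Otherwise $\gamma$ is a *cycle*, with $N_\gamma=2s$ labels.

On $O$ the matrix $(k^+_\infty k^-_\infty)^s$ is a scalar $\zeta_\gamma$. For a path, $\zeta_\gamma$ is the product of the two parameters among $\kappa_\pm,\nu_\pm$ attached to its ends. For a cycle it is a product of $\xi$'s, and the scalar on $-O$ is $\zeta_\gamma^{-1}$.

The dual matrix $\tilde K$ is defined, as in [2, 16], by

$$
\mathrm{Tr}_2\big[\tilde K_2(z)(zg-z^{-1}g^{-1})\big]=f(z)K^+(z),\qquad f(z)=q^dz-q^{-d}z^{-1}.\tag{6}
$$

The map $\Gamma(X)=\mathrm{Tr}_2(X_2g)$ multiplies off-diagonal entries by signs and is triangular and invertible on diagonal matrices. Let $D$ be diagonal, with entries $\epsilon_iq^{\sum_{j>i}\epsilon_j-\sum_{j<i}\epsilon_j}$. Then $\Gamma D=q^d$ and $\lambda\,\mathrm{Tr}D=q^d-q^{-d}$, so

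$$
\tilde K(z)=\frac{f(z)\,\Gamma^{-1}K^+(z)-\lambda z^{-1}\,\mathrm{Tr}\big(\Gamma^{-1}K^+(z)\big)D}{z-z^{-1}}.\tag{7}
$$

This is a Laurent polynomial, since $K^+(\pm1)$ is scalar. The transfer matrix on $V^{\otimes L}$, with inhomogeneities $\theta_j$, is

$$
\begin{aligned}
T(z)&=\mathrm{Tr}_{L+1}\big[\tilde K_{L+1}(z)\,\mathbb U(z)\big],\\
\mathbb U(z)&=z^{-L}\check R_L(z/\theta_L)\cdots\check R_1(z/\theta_1)\,K^-_1(z)\,\check R_1(z\theta_1)\cdots\check R_L(z\theta_L),
\end{aligned}\tag{8}
$$

where $\check R_j$ acts on the factors $j,j+1$. It conserves the number $L_\gamma$ of sites whose label lies in $\gamma$. A choice of these numbers is a *sector*.

Define

$$
\Theta(z)=\prod_{j=1}^L(z+z^{-1}-\theta_j-\theta_j^{-1}),\qquad a_\mu(z)=\frac{f(z)\varphi^+(z)\varphi^-(z)\Theta(\mu^2z)}{\mu z-(\mu z)^{-1}}.\tag{9}
$$

The matrix $U(z)=\mathbb U(z)/(\varphi^-(z)\Theta(\mu^2z))$ satisfies $U(z)U(1/z)=1$ and $U(\pm1)=1$. Let $U'$ be the same matrix for the first $L-1$ sites. From $\check R(1)=\lambda$ and (6) we get

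$$
T(\pm1)=a_\mu(\pm1),\qquad T(\theta_j^{\pm1})=a_\mu(\theta_j^{\pm1})S_j^{\pm1},\qquad S_L=U'(\theta_L)\mathcal K^+_L(\theta_L).\tag{10}
$$

The other $S_j$ are obtained by permuting the sites with $\check R$-matrices. They are Cherednik's scattering matrices, which commute with each other [17].

The braid relation and the invertibility of $\Gamma$ give $\mathrm{Tr}_2(D_2g^{\pm1}Y_1g^{\mp1})=\mathrm{Tr}(DY)$ for every $Y$. Hence

$$
z^{-1}\mathrm{Tr}_2\big[D_2\check R(z/\theta)Y_1\check R(z\theta)\big]=(z+z^{-1}-\theta-\theta^{-1})\mathrm{Tr}(DY)+\lambda f(z)Y .\tag{11}
$$

At the zeros of $f$ the matrix $\tilde K$ is proportional to $D$. So at these points $T=\Theta\,\mathrm{Tr}(\tilde KK^-)$.

Combining these facts with the leading terms in the principal gauge, we see that every eigenvalue $\Lambda(z)$ has the following properties.

**(a)** $\Lambda$ is a Laurent polynomial containing only powers $z^l$ with $|l-c/N|\le L+2$, and $\Lambda-\Theta\,\mathrm{Tr}(\tilde KK^-)$ is divisible by $f$. If $c=0$, the coefficient of $z^{L+2}$ is

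$$
q^d\sum_{\rm cycles}\epsilon_\gamma(\zeta_\gamma+\zeta_\gamma^{-1})q^{\epsilon_\gamma L_\gamma}+q^d\sum_{\rm paths}\epsilon_\gamma\zeta_\gamma q^{\epsilon_\gamma(2L_\gamma-1)}.\tag{12}
$$

**(b)** The function $h_\mu=\Lambda/a_\mu$ satisfies $h_\mu(\pm1)=1$ and $h_\mu(z)h_\mu(1/z)\equiv1$.

Here $\equiv$ means congruence modulo $(z-z^{-1})\Theta(z)$, that is, equality at its zeros counted with multiplicity. We assume throughout that none of $f(z)$, $\varphi^\pm(z)$, $q^2z^2-1$, $\Theta(q^2z)$ vanishes at these zeros. For coinciding $\theta_j$, property (b) follows by continuity. Its two versions are equivalent, because

$$
h_{-1/q}(z)=h_q(z)\,\frac{\chi(1/z)}{\chi(z)},\qquad \chi(z)=\big(qz-(qz)^{-1}\big)\Theta(z/q^2).\tag{13}
$$

We call a function with properties (a) and (b) *admissible*. Counting coefficients shows that each congruence class $h_\mu$ obeying (b) determines exactly one admissible $\Lambda$, by interpolation. The same interpolation, applied to (10), shows that the matrices $T(z)$ commute.

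The t-J model is the case $I=\{-1,0,1\}$, $c=0$. The labels $\pm1$ are the two spin states and are taken even. The hole has the odd label $0$. For $\theta_j=1$ and $\mu=-1/q$, put $\mathcal H=\frac\lambda2\frac{d}{dz}(T/a_\mu)|_{z=1}$. Its bulk part is $\sum_j(g_j+q^{-1})$. In terms of electron operators $\tilde c_{j\sigma}$ without double occupancy,

$$
\begin{aligned}
\mathcal H={}&\sum_{j=1}^{L-1}\Big[\sum_\sigma(\tilde c^\dagger_{j\sigma}\tilde c_{j+1,\sigma}+{\rm h.c.})+S_j^+S^-_{j+1}+S_j^-S^+_{j+1}-\tfrac\lambda2(S^z_jn_{j+1}-n_jS^z_{j+1})\\
&+(q+q^{-1})\big(S^z_jS^z_{j+1}-\tfrac14n_jn_{j+1}+\tfrac12(n_j+n_{j+1})\big)\Big]+\lambda(S_1^z-S^z_L)+\mathcal B^-_1+\mathcal B^+_L ,
\end{aligned}\tag{14}
$$

$$
\mathcal B^\pm=\frac{\lambda}{\alpha_\pm+\beta_\pm}\Big[\xi^\pm S^++(\xi^\pm)^{-1}S^-\pm\beta_\pm S^z-\tfrac12(\kappa_\pm+\kappa_\pm^{-1})\,n\Big].\tag{15}
$$

Here $\xi^\pm=\xi^\pm_{\mp1}$, and the spin component has $\zeta=\xi^+/\xi^-$. The hamiltonian is hermitian for real $q,\kappa_\pm,\nu_\pm$ and $|\xi^\pm|=1$. If $\kappa_\pm,\nu_\pm$ are powers of $q$, the limit $q\to1$ gives the model $\mathcal H^{(1,1)}$ of [4], up to a global spin rotation. The constraints of [4] become $\zeta=\pm1$.

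## 3 Functional Bethe Ansatz

### 3.1 The Baxter congruences

To a component $\gamma$ we attach $\mu=q$ if it is even and $\mu=-1/q$ if it is odd. Let $\mathcal K^-_\gamma$ be the restriction of $\mathcal K^-$ to the span $V_\gamma$ of its basis vectors. Let $\mathcal K_\gamma^+$ be the restriction of $\mathcal K^+$ after the substitution

$$
\kappa_+\to\kappa_+/\mu,\qquad \xi^+_j\to\mu^{\,{\rm sgn}\,j}\,\xi^+_j .\tag{16}
$$

If $\gamma$ is a cycle and $L_\gamma$ is even, we also multiply $\xi^+_{\pm i_\gamma}$ by $q^{\mp\epsilon_\gamma}$.

A covector $p(y)\in V_\gamma^*[y,y^{-1}]$ is *symmetric* if

$$
p(y)\,\mathcal K_\gamma^+(y)=p(1/y).\tag{17}
$$

Write $e^*_{i+Nl}=y^le_i^*$, and list the non-negative elements of $\gamma+N\mathbb Z$ as $j_0<j_1<\dots$. Let $\mathcal P_\gamma(M)$ be the space of symmetric covectors that involve only the $e_j^*$ with $|j|\le j_M$.

This space is explicit. On a pair $\pm j$ with $j>0$, the entry $p_{-j}$ is arbitrary and

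$$
\xi_{-j}(y-y^{-1})\,p_j(y)=\varphi(y)\,p_{-j}(1/y)-(\alpha+\beta/y)\,p_{-j}(y),
$$

with the parameters of $\mathcal K^+_\gamma$. The entries $p_0$ and $p_{N/2}/(\kappa+\nu/y)$ are arbitrary polynomials in $y+y^{-1}$. Each $j_M$ thus contributes one basis element, and $\dim\mathcal P_\gamma(M)=M+1$.

**Theorem.** *Suppose that $q,\kappa_\pm,\nu_\pm$ and the $\zeta_\gamma$ of the cycles are multiplicatively independent. A function $\Lambda$ is an eigenvalue of $T(z)$ in the sector $(L_\gamma)$ if and only if it is admissible and, for every $\gamma$, there is a nonzero $p_\gamma\in\mathcal P_\gamma(N_\gamma L-L_\gamma)$ with*

$$
\Lambda(z)\,p_\gamma(\mu z)\equiv a_\mu(z)\,p_\gamma(\mu/z)\,\mathcal K_\gamma^-(z).\tag{18}
$$

*Each $p_\gamma$ is unique up to a factor. The multiplicity of the solution equals the dimension of the generalized eigenspace. The "only if" statement also holds without the independence assumption.*

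Multiplicative independence means that no nontrivial product of integer powers of these numbers equals $1$. It holds for almost all parameters, and it implies that $\theta_1=\dots=\theta_L=1$ is allowed.

### 3.2 Every eigenvalue is a solution

In this subsection all parameters, including the $\theta_j$, are algebraically independent. At $q=1$ the matrix $S_j$ acts on site $j$ alone, as $\mathcal K^-\mathcal K^+(\theta_j)$. This matrix has distinct eigenvalues, as one sees for $\theta_j\to\infty$. The joint spectrum of the $S_j$ is therefore simple. We fix a left eigenvector $w$ in the sector $(L_\gamma)$ and a component $\gamma$.

By a *system* we mean a pair of relations

$$
\Psi(y)=B^+(y)\Psi(1/y),\qquad \Psi(\mu/z)=B^-(z)\Psi(\mu z).\tag{19}
$$

They imply $\Psi(z/\mu)=A(z)\Psi(\mu z)$, with $A(z)=B^+(z/\mu)B^-(z)$. Let $\mathcal M_\gamma$ be the system with $B^\pm=\mathcal K_\gamma^\pm$.

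A second system comes from the chain. Let $\hat{\mathcal K}$ be $\mathcal K^+$ after the substitution (16), on all of $V$. If $0\notin I$, we also multiply $\xi^+_{\pm1/2}$ by $q^{\mp\epsilon_{1/2}}$. Hats denote the data of this matrix.

Let $i_0\in\{0,\frac12\}$ be the least non-negative label, and let $\gamma_0$ be its component. Let $\ell$ be the constant covector supported on $\pm i_0$ with $\ell\hat k=\hat\kappa\ell$, so that $\ell\hat{\mathcal K}=\ell$. We define $\mathcal M$ on $V^{\otimes(L+1)}$ by $B^+=\hat{\mathcal K}_{L+1}$ and $B^-=U$, and restrict it to the occupation numbers of $w\otimes\ell$.

If $\gamma\ne\gamma_0$ and $L_\gamma=0$, then (18) gives $N_\gamma L$ linear equations for $N_\gamma L+1$ unknowns, and there is nothing to prove. Otherwise $\mathcal M$ contains a block $\mathcal V'\otimes V_\gamma$. Here $\mathcal V'$ is a sector of the chain with $L'=L_\gamma-[\gamma\neq\gamma_0]$ sites in $\gamma$. We shall obtain $p_\gamma=(w\otimes\ell)F$ from a rational *intertwiner* $F$, that is, a solution of

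$$
\hat{\mathcal K}(y)F(1/y)=F(y)\mathcal K_\gamma^+(y),\qquad U(z)F(\mu z)=F(\mu/z)\mathcal K_\gamma^-(z).\tag{20}
$$

*Step 1: the singularities at $\theta_j$ are apparent.* After permuting the sites we may take $\theta=\theta_L$. On $\theta\mu^{2\mathbb Z}$, the only pole of $U$ is at $\theta/\mu^2$ and the only pole of $U^{-1}$ is at $\mu^2\theta$. The image of $\check R(\mu^2)$ is $\mathcal E=\ker(g-\mu)$, so $U(\mu^2\theta)$ maps into $\mathcal E$ in the last two factors.

Consider $A(x\theta/\mu^2)A(x\theta)A(x\theta\mu^2)$. Its residue at $x=1$ ends with the factors

$$
(g_L-\mu)\,\big[U'(\theta/\mu^2)\check R_L(\theta^2/\mu^2)U'(\theta)\big]\big[\hat{\mathcal K}(\theta/\mu)\check R_L(\theta^2)\hat{\mathcal K}(\mu\theta)\big]\,U(\mu^2\theta).
$$

Both $U'$ and $\hat{\mathcal K}$ satisfy (2). Taking $x/y=\mu^2$ there shows that each bracket preserves $\mathcal E$, so the residue vanishes. The zero and the pole of $\det U$ have equal order. Hence the product is regular and invertible at $x=1$.

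A rational $F$ is regular far out on each orbit of the reflections $y\mapsto1/y$, $y\mapsto\mu^2/y$. Every point can be reached through (20) from one end of its orbit without meeting a pole. So every intertwiner is a Laurent polynomial.

*Step 2: existence and degree.* Degrees are measured in the principal gauge, where $e^*_j$ has degree $j/N$. There $A(z)\sim z^{c/N}A_\infty$. On $\mathcal V'\otimes V_{\pm O}$ the matrix $A_\infty^s$ is a scalar. The $\check R$-matrices contribute to it the factor $q^{2\epsilon_\gamma L'}\mu^{-2sL}$ for a path, and $q^{\epsilon_\gamma L'}\mu^{-2sL}$ for a cycle.

For a cycle, the contribution of $\mathcal K_\gamma^+$ is $q^{\pm\epsilon_\gamma e}$ times that of $\hat{\mathcal K}$, where $e=[L_\gamma\text{ even}]-[\gamma=\gamma_0]$. Comparing leading terms in (20), we find that $F$ has degree $a_\pm/s$ on the formal solutions of class $\pm O$, with

$$
a_\pm=sL-L'\quad\text{(path)},\qquad a_\pm=sL-\tfrac12(L'\mp e)\quad\text{(cycle)}.\tag{21}
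$$

Appendix A describes these formal solutions. It proves that intertwiners exist, and that their images span the whole formal subspace of $\mathcal M$ belonging to $\gamma$.

The covector $p=(w\otimes\ell)F$ is symmetric, by (20) and $\ell\hat{\mathcal K}=\ell$. If its highest index $j$ lies in the class $\pm O$, then $j\le\delta a_\pm+i_0$. This allows $a_++[\gamma=\gamma_0]$ non-negative indices in $O$ and, for a cycle, $a_-$ more in $-O$.

For a cycle these two numbers differ by $[L_\gamma\text{ even}]$, and the $j_M$ alternate between $O$ and $-O$, starting in $O$. So in both cases the allowed indices form an initial segment of $j_0,j_1,\dots$. By (21) its length is $N_\gamma L-L_\gamma+1$. Hence $p\in\mathcal P_\gamma(N_\gamma L-L_\gamma)$.

*Step 3: the congruence.* The matrix $\hat{\mathcal K}$ was chosen so that

$$
\ell_2\,g\,\hat k_2(\mu\theta)\,\eta=k^+(\theta)\,\ell_2\eta\qquad\text{for }\eta\in\mathcal E .\tag{22}
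$$

To check this, note that $\mathcal E$ is spanned by the vectors $e_i\otimes e_j+\epsilon_{ij}\mu^{-{\rm sgn}(i-j)}e_j\otimes e_i$ with $i\neq j$, and by those $e_i\otimes e_i$ with $\epsilon_iq^{\epsilon_i}=\mu$.

- If neither label is $\pm i_0$, both sides vanish.
- If only $j$ is $\pm i_0$, the left side is $\ell(e_j)\big(\lambda\hat\kappa[i>0]+\mu^{-{\rm sgn}\,i}\hat k(\mu\theta)\big)e_i$. It equals the right side because $\lambda\hat\kappa+\hat\beta/\mu=\beta_+$.
- For $e_0\otimes e_0$ the identity reads $\mu\hat\kappa=\kappa_+$.
- On the labels $\mp\frac12$, write $\hat\xi=\hat\xi_{-1/2}$ and $\epsilon=\epsilon_{1/2}$. Then $\ell=(1,\hat\kappa/\hat\xi)$ and $\xi^+_{-1/2}=\mu q^{-\epsilon}\hat\xi$. For $\eta=e_-\otimes e_++\epsilon\mu\,e_+\otimes e_-$ both sides are $\epsilon q^\epsilon\hat\xi^{-1}e_-+(\epsilon\hat\beta+\mu q^\epsilon\hat\kappa)e_+$. If $\epsilon q^\epsilon=\mu$, then for $e_-\otimes e_-$ both are $\epsilon\hat\xi e_+$, and for $e_+\otimes e_+$ both are $\epsilon\hat\kappa\hat\xi^{-2}e_-+\hat\kappa\beta_+\hat\xi^{-1}e_+$.

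Now put $t=\mu\theta-(\mu\theta)^{-1}$. Expanding and using (22), we get

$$
t^{-1}\ell_2\big((\theta-\theta^{-1})g+\lambda\theta^{-1}\big)\big(t\,\hat k_2+\alpha_++\hat\beta/(\mu\theta)\big)\eta=K^+(\theta)\,\ell_2\eta .
$$

Also $\hat\varphi(\mu\theta)=\varphi^+(\theta)$. Therefore $\ell\,U(\theta)\hat{\mathcal K}(\mu\theta)\eta=S_L\,\ell\,\eta$ for $\eta\in\mathcal E$.

By (20) at $z=\mu^2\theta$, the columns of $F(1/(\mu\theta))$ lie in $\mathcal E$. So the columns of $F(\mu\theta)$ have the form $\hat{\mathcal K}(\mu\theta)\eta$, and

$$
\ell F(\mu/\theta)\mathcal K_\gamma^-(\theta)=\ell\,U(\theta)F(\mu\theta)=S_L\,\ell F(\mu\theta).
$$

Applying $w$ gives (18) at $z=\theta_j$. The equations at $1/\theta_j$ and at $\pm1$ follow from (b) and unitarity.

*Step 4: $p\ne0$ for some $F$.* If $\gamma=\gamma_0$, this is clear from the leading terms. Let $\gamma\neq\gamma_0$. The formal subspace belonging to $\gamma$ is the graph of a series $Y$ defined on $\mathcal V'\otimes V_\gamma$, and we must show that $(w\otimes\ell)Y\neq0$. Since the parameters are algebraically independent, it suffices to check this on every branch of $w$ near $q=1$.

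At $q=1$ different components still have different eigenvalues of $A_\infty$. So the coefficients of $Y$ are holomorphic there, and $Y=(q-1)Y_1+\cdots$. The commutator of $Y_1$ with $A_0=A|_{q=1}$, which acts on the last factor only, is the off-diagonal block of $\partial_qA$. In particular $Y_1$ is rational. The residue of this block at $z=\theta_j$ is a nonzero multiple of $\hat{\mathcal K}P_j\mathcal K^-$, where $P_j$ exchanges site $j$ with the last factor.

At $q=1$ we have $w=w_1\otimes\dots\otimes w_L$. Choose $j$ with $w_j\in V^*_\gamma$. Choose an eigenvector $v\in V_\gamma$ of $A_0(\theta_j)$, with eigenvalue $\omega$, such that $w_j(\mathcal K^-v)\neq0$. Insert $v$ in the last factor. The residue of $(w\otimes\ell)Y_1$ then becomes a nonzero multiple of $w$ with $w_j$ replaced by $\ell(\omega-A_0)^{-1}\hat{\mathcal K}$. This covector is not zero.

### 3.3 Every solution is an eigenvalue

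We now assume only the hypotheses of the theorem. Let $u=z+z^{-1}$, and let $\mathcal R$ be the ring of rational functions regular at the zeros of $\Theta$.

By (b) we can write $h_q\equiv\psi(1/z)/\psi(z)$ with $\psi$ invertible. For example, take $\psi(z)=t(z)+h_q(1/z)t(1/z)$ with a generic Laurent polynomial $t$. In the same way $\mathcal K_\gamma^-(z)=C_\gamma(1/z)C_\gamma(z)^{-1}$. By (13), the congruence (18) says that the entries of $p_\gamma(\mu z)C_\gamma(z)$ lie in

$$
\mathcal N=\psi\,\mathbb C[u]+\Theta\mathcal R\quad(\gamma\text{ even}),\qquad \chi\mathcal N\quad(\gamma\text{ odd}).\tag{23}
$$

The module $\mathcal N$ has codimension $L$, so these are $NL$ equations. Nearby admissible functions are parametrized by $\psi\cdot(1+z\,t(u))$ with $\deg t<L$. Together with the projective coordinates of the $p_\gamma$, this gives $L+\sum_\gamma(N_\gamma L-L_\gamma)=NL$ unknowns. The multiplicity in the theorem is that of this square system, which depends holomorphically on all parameters.

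Appendix B proves the following inequality. If nonzero covectors $p_\gamma\in\mathcal P_\gamma(M_\gamma)$ satisfy (23), then

$$
\sum_\gamma M_\gamma\ge(N-1)L .\tag{24}
$$

It holds for any $M_\gamma$, and with or without the extra factor in $\mathcal K_\gamma^+$. The degrees in the theorem give equality. Hence each $p_\gamma$ is unique, since two independent solutions would have a combination of lower degree.

Next we show that there are finitely many solutions. Let $\mathcal N\subset\mathcal R$ be any $\mathbb C[u]$-submodule such that $u$ has characteristic polynomial $\Theta$ on $\mathcal R/\mathcal N$. Suppose that nonzero $p_\gamma\in\mathcal P_\gamma(N_\gamma L-L_\gamma)$ satisfy the corresponding conditions. We claim that $\mathcal N$ contains an invertible element, and so has the form (23).

Otherwise all elements of $\mathcal N$ vanish at some zero $\theta$ of $\Theta$. Then $p_\gamma(\mu\theta)=0$. By (17), $p_\gamma$ is divisible by $y+y^{-1}-\mu\theta-(\mu\theta)^{-1}$, and the quotient has $M_\gamma$ lowered by $N_\gamma$.

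The quotients satisfy conditions of the same form, with $\theta$ removed from $\Theta$. Indeed, the new odd module is the new even module multiplied by the new $\chi$ and by $(z-q^2\theta)(q^2\theta z-1)/z$. The last factor is an invertible function of $u$, so it changes nothing. We repeat this until the module contains an invertible element. We then reach a length $L_1<L$ with $\sum M_\gamma=NL_1-L<(N-1)L_1$. This contradicts (24) and proves the claim.

Given a sequence of solutions, pass to a subsequence along which the lines $\mathbb Cp_\gamma$ and the subspaces $\mathcal N/\Theta\mathcal R$ converge. By the claim, the limit module contains an invertible element. So the functions $\Lambda$ stay bounded. The set of solutions $\Lambda$ is thus a bounded constructible subset of an affine space, and it is finite.

For algebraically independent parameters we can count the solutions. The equations (18) at $z=\theta_j$ are bilinear in $p_\gamma$ and $h_q(\theta_j)\in\mathbb P^1$. The values $0$ and $\infty$ are excluded by the claim. By Bézout's theorem, the number of solutions with multiplicity is the coefficient of $\prod_jx_j\prod_\gamma X_\gamma^{N_\gamma L-L_\gamma}$ in $\prod_{j,\gamma}(x_j+X_\gamma)^{N_\gamma}$. This equals

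$$
L!\prod_\gamma\frac{N_\gamma^{L_\gamma}}{L_\gamma!},\tag{25}
$$

which is the dimension of the sector. Section 3.2 provides this many distinct solutions. Hence there are no others, and all are simple.

Finally, approach the given parameters through algebraically independent ones. Every eigenvalue is a limit of eigenvalues, and the lines $\mathbb Cp_\gamma$ have limit points. So every eigenvalue is a solution, with or without the independence assumption.

Conversely, under that assumption every solution is isolated. An isolated solution of a square holomorphic system, of multiplicity $r$, splits under perturbation into solutions of total multiplicity $r$. Here these are $r$ distinct eigenvalues. By uniqueness of the $p_\gamma$, they are all the eigenvalues that tend to $\Lambda$. Thus $\Lambda$ is an eigenvalue of algebraic multiplicity $r$. This proves the theorem.

### 3.4 The t-J model

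For the hamiltonian (14) the congruences reduce to Bethe equations whose number depends only on the electron number $n_e$. The hole component is a scalar, $p_0(y)=Q(-y)$, with

$$
Q(y)=\prod_{l=1}^{n_e}\big(y+y^{-1}-y_l-y_l^{-1}\big).
$$

Let $\gamma=\{\pm1\}$, so that $j_0,j_1,\ldots=1,2,4,5,\ldots$. Consider covectors $X(y)\in V_\gamma^*[y,y^{-1}]$ subject to three linear conditions:

- only indices $|j|\le j_{n_e+2}$ occur;
- $X(q/z)\mathcal K_\gamma^-(z)=X(qz)$;
- $X^\sharp(y)=X(1/y)\mathcal K_\gamma^+(1/y)$ is a Laurent polynomial.

Every eigenvalue gives a nonzero covector of this kind, namely $X=\Theta(y/q)Z$, with $Z$ as in Appendix B. Here the odd system is trivial, so the lattices used there consist of Laurent polynomials. Equation (B.1) becomes

$$
(y-q)^{2L}X^\sharp(y)-(qy-1)^{2L}X(y)=(qy)^L(y-y^{-1})\,Q(y)\,p_\gamma(y).\tag{26}
$$

Conversely, suppose that $X\neq0$, that $Q(q)\neq0$, and that the left side of (26) is divisible by $(y-y^{-1})Q$. Then (26) defines an element $p_\gamma\in\mathcal P_\gamma(2L-n_e)$. It is nonzero, by the injectivity noted after (B.1).

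Setting $y=qz$ in (26) gives the even condition (23), with $\psi=\Theta(q^2z)/[(qz-(qz)^{-1})Q(qz)]$. The odd condition also holds, because $\chi\psi/Q(z/q)$ is a function of $u$. So $(Q,X)$ gives an eigenvalue. Solutions with $Q(q)=0$ must be tested with (18).

For distinct roots $y_l^{\pm1}$, the divisibility condition is the set of Bethe equations

$$
\left(\frac{qy_l-1}{y_l-q}\right)^{2L}X(y_l)=X^\sharp(y_l),\qquad l=1,\dots,n_e .\tag{27}
$$

They contain no inhomogeneous term. When $Q(q)\ne0$, the function $h_{-1/q}$ agrees with $Q(qz)/Q(z/q)$ through order $2L$ at $z=1$. The energy is therefore

$$
E=\sum_{l=1}^{n_e}\frac{(q-q^{-1})^2}{q+q^{-1}-y_l-y_l^{-1}} .\tag{28}
$$

## 4 Concluding Remarks

We have obtained the complete spectrum of the $q$-deformed t-J model with two unrelated non-diagonal boundaries, for every length and every electron number. This answers the question raised in [4]. The same congruences give the spectrum of the $U_q[sl(m|n)]$ chain for any two reflections that preserve the grading. When $\gcd(c,N)=1$ there is a single sector, and one congruence gives all $N^L$ eigenvalues.

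Several cases remain open. We have not treated $m=n$, triangular $K$-matrices, or $K$-matrices with larger diagonal blocks. For multiplicatively dependent parameters, such as $q$ a root of unity, we have proved only that the congruences are necessary. We have also not constructed the eigenvectors.

## Appendix A: Intertwiners

**Formal solutions.** In the principal gauge, $A(z)=z^{c/N}(A_\infty+O(z^{-1/N}))$. For $\mathcal M_\gamma$, the matrix $A_\infty$ permutes the basis of each class cyclically, up to factors. On $\pm O$, its power $A_\infty^s$ equals $\zeta_\gamma^{\pm1}(\kappa_+\kappa_-)^{-s}$, up to a root of unity and a rational power of $q$. For a path only the upper sign occurs. The same holds for each block of $\mathcal M$.

By independence, no ratio of distinct eigenvalues is an integer power of $\mu^{2/N}$. So a unique formal transformation $1+O(y^{-1/N})$ reduces $A$ to its leading term. Each eigenvector of $A_\infty$ gives an invariant *formal line*. The $s$ lines of a class are permuted transitively by $y^{1/N}\to e^{2\pi i/N}y^{1/N}$.

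The system $\mathcal M_\gamma$ has no proper nonzero rational subspace invariant under both reflections. Such a subspace would be a sum of whole classes, hence a single class of a cycle. On a primitive vector of its top exterior power, the reflections act by scalars $r_\pm(z)$ with $r_\pm(z)r_\pm(1/z)=1$. Their zeros and poles lie among the zeros of the two functions $\varphi$ and the inverses of these zeros. The zeros of $\varphi$ are $1/(\kappa\nu)$ and $-\nu/\kappa$. Comparing leading coefficients then gives a multiplicative relation between $\zeta_\gamma$ and $q,\kappa_\pm,\nu_\pm$, which is excluded.

It follows that a nonzero intertwiner, or a nonzero symmetric covector, vanishes on no formal line.

**An index formula.** The following count is a difference analogue of Katz's index of rigidity [18]. Consider a $\mathbb C(y)$-space of dimension $\varrho$ with semilinear involutions $\sigma_+$ and $\sigma_-$, covering $y\mapsto1/y$ and $y\mapsto\mu^2/y$. Assume that they exchange the degrees at $0$ and $\infty$. Assume also that they are regular on the orbits of their fixed points, and act as the identity on the fibres at those points.

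Every other orbit is an infinite line whose edges are alternately $\sigma_+$ and $\sigma_-$. Transporting the lattice of regular germs from the two ends gives two lattices $\Lambda'$ and $\Lambda''$. We call $\dim(\Lambda'+\Lambda'')/(\Lambda'\cap\Lambda'')$ the *defect* of the orbit.

On each singular orbit choose one $\sigma_-$ edge. Let $E_1$ consist of the sections that lie in $\Lambda'$ on one side of this edge, in $\Lambda''$ on the other, and are regular on all other orbits. Define $E_0\subset E_1$ by imposing $\Lambda'\cap\Lambda''$ at both ends of the chosen edges. Then $\sigma_-$ preserves $E_0$, $\sigma_+$ preserves $E_1$, and $\dim E_1/E_0$ is the sum of the defects.

Restrict to sections of degree at most $\Delta$, with $\Delta$ large. By the holomorphic Lefschetz formula on $\mathbb P^1$, each involution has trace $\varrho/2+\varrho/2=\varrho$. Hence the map

$$
1-\sigma_+:\ \{F\in E_0:\sigma_-F=F\}\longrightarrow\{F\in E_1:\sigma_+F=-F\}\tag{A.1}
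$$

has index $\varrho-\frac12\sum(\text{defects})$.

Let $b$ run over the four zeros of $\varphi^+\varphi^-$. They lie on distinct orbits. On a pair $\pm j$ we have $\det K(z)=\varphi(z)\varphi(1/z)$, so at each zero of $\varphi$ the matrix $\mathcal K$ has a simple pole in one direction and is invertible in the other. On the label $0$ it has no pole. On the label $N/2$ it has a pole only at $-\nu/\kappa$.

Let $r_\gamma(b)$ be the number of polar directions in $V_\gamma$, and put $v_\gamma(b)=N_\gamma-2r_\gamma(b)$. Each end of a path contributes $(1,1)$ or $(1,-1)$ at the two zeros belonging to one boundary, and distinct ends give orthogonal vectors. So $v_\gamma=0$ for a cycle, and $v_\gamma\cdot v_{\gamma'}=4[\gamma=\gamma']$ for paths.

For maps between two systems with vectors $v$ and $v'$, the defect at $b$ is $\frac12(\varrho-v(b)v'(b))$. If there are no other defects,

$$
\text{index}=\tfrac14\,v\cdot v'.\tag{A.2}
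$$

**Existence.** We apply this to maps from $\mathcal M_\gamma$ to $\mathcal M$. The orbits of the $\theta_j$ have defect zero by Step 1, and the kernel of (A.1) consists of intertwiners. For a path, (A.2) equals $\dim\mathcal V'$, so there are at least $\dim\mathcal V'$ independent intertwiners.

For a cycle the index is zero. Replace $e$ by $e+2l$ in $\mathcal M_\gamma$, by rescaling $\xi^+_{\pm i_\gamma}$. This raises $a_+$ by $l$. The lattices $E_0,E_1$ lie between two multiples of the standard lattice that do not depend on $l$. So $\Delta=a_+/s$ is large enough once $l$ is large.

On leading coefficients of degree $\Delta$, (A.1) induces an endomorphism. Its kernel consists of the maps $V_O\to\mathcal V'\otimes V_O$ that satisfy (20) to leading order, and has dimension $\dim\mathcal V'$. So the cokernel of (A.1) has at least this dimension, and therefore so does its kernel.

The same argument, applied to the class $-O$, gives a nonzero intertwiner from the original $\mathcal M_\gamma$ to the rescaled one. It is invertible by irreducibility. Composing, we again get $\dim\mathcal V'$ independent intertwiners from $\mathcal M_\gamma$ to $\mathcal M$.

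An intertwiner is determined by its leading coefficient on any one class. These coefficients lie in a space of dimension $\dim\mathcal V'$, so all of them occur. The images of the intertwiners therefore span the formal subspace belonging to $\gamma$.

## Appendix B: Proof of the inequality (24)

We count the zeros of a determinant of the type used in supersymmetric $Q$-systems [19].

In the odd components replace $y$ by $-y$, so that their shift becomes $1/q$. Add the even systems into one system of rank $m$, with covector $p_e$. Add the odd systems into one of rank $n$, with covector $p_o$. Along any orbit choose germs of fundamental solutions $\Psi_e,\Psi_o$ of (19), and put $Q_e=p_e\Psi_e$, $Q_o=p_o\Psi_o$. These functions are invariant under $y\to1/y$. We let $\sigma_\pm$ act on covectors through the substitutions $y\to1/y$ and $y\to q^2/y$ in such functions.

First let the $\theta_j$ be generic. For $\theta=\theta_j^{\pm1}$ the congruences read

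$$
Q_e(\theta/q)=h_q(\theta)Q_e(q\theta),\qquad Q_o(q\theta)=h_{-1/q}(\theta)Q_o(\theta/q).
$$

**Boundary orbits.** For a zero $b$ of $\varphi^+\varphi^-$, let region I consist of $qb,q^3b,\dots$ and their inverses. Let region II consist of $b/q,b/q^3,\dots$ and their inverses. Take $\Psi_e,\Psi_o$ regular and invertible far out in I. Let $r$ and $r'$ be the sums of $r_\gamma(b)$ over the even and the odd components, and put $\rho=r-r'$.

In suitable bases, $Q_e$ and $Q_o$ are regular in I. In II, $r$ entries of $Q_e$ may have simple poles, $r'$ entries of $Q_o$ vanish, and the other entries are regular. At a singular edge of $\mathcal K^+_\gamma$ we use here the invariance under $y\to1/y$.

The product $\det\Psi_e\det\Psi_o$ has order $0$ in I and $-\rho$ in II. There are two exceptions when $b$ is a zero of $\varphi^+$: the order is lower by $r$ at $qb$, and lower by $r'$ at $b/q$.

Finally, $2\rho=d-v(b)$, where $v=\sum_\gamma\epsilon_\gamma v_\gamma$. Since $|v(b)|\le2$, $d\ge1$ and $\rho$ is an integer, we have $0\le\rho\le d$.

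**A primitive.** There is a unique rational tensor $Z$ with $\sigma_-Z=Z$ and

$$
\sigma_+Z-Z=\frac{(y-y^{-1})\;p_e\otimes p_o}{\Theta(qy)\,\Theta(y/q)}.\tag{B.1}
$$

Read as an $m\times n$ matrix of functions, the left side is $Z(q^2y)-Z(y)$. On the product of an even and an odd formal line the factors $y^{\pm c/N}$ cancel. By independence, the shift never acts as $1$ on a leading term. So the left side is an injective operator on $\sigma_-$-invariant tensors, and it preserves degrees.

By (13), the residues of the right side at $q\theta$ and $\theta/q$, taken with respect to $dy/y$, are opposite. These poles can therefore be removed by subtracting from $Z$ a $\sigma_-$-invariant section with simple poles at $q\theta_j^{\pm1}$. The remainder lies in the target of (A.1), where we choose the edges that separate I from II. The index (A.2) is zero, since even and odd paths are distinct. Hence (A.1) is bijective and $Z$ exists.

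In region I the matrix $Z$ is regular. In II it obeys the same order bounds as $Q_e\otimes Q_o$. At $y=qb$ it obeys both sets of bounds.

**The determinant.** Define the rational function

$$
W(y)=\frac{\det\big[\,Z(y),\ Q_e(y),\ Q_e(q^2y),\ \dots,\ Q_e(q^{2d-2}y)\,\big]}{\det\Psi_e(y)\,\det\Psi_o(y)} .\tag{B.2}
$$

It does not depend on the choice of $\Psi_e,\Psi_o$. By (B.1) we may replace $Z(y)$ by $Z(q^{2l}y)$ for any $0\le l\le d$. So the numerator is invariant, up to sign, under $y\to q^{2-2d}/y$. There are three contributions to the zeros and poles of $W$ in $\mathbb C^*$.

1. On the orbits of the $\theta_j$, the poles of $Z$ are avoided by a choice of $l$. Two adjacent columns are proportional when $q^{2l+1}y=\theta_j^{\pm1}$, for $0\le l\le d-2$. This gives $2(d-1)L$ zeros.

2. On the orbits of the fixed points, $\Psi_e$ and $\Psi_o$ can be chosen regular and invertible. Each pair of $Q_e$ columns coincides at two values of $y$. This gives $d(d-1)$ zeros.

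3. At $y=bq^{1-2j}$ with $0\le j\le d$, exactly $j$ of the $Q_e$ columns lie in II. Evaluating $Z$ at $qb$, we see that the numerator has order at least $-j$, and also at least $-\rho$. For $j<0$ the bound is $0$, and for $j>d$ it is $-\rho$. The same bounds hold at the mirror points. Apart from the two exceptions, the denominator has order $-\rho[j\ge1]$ at these points and $-\rho[j\ge d]$ at their mirrors. The total is $\sum_{j=1}^{d-1}(\rho-2\min(j,\rho))=-\rho(d-\rho)$. The exceptions add $r+r'$ for each zero of $\varphi^+$, which is $N-[0\in I]$ in all.

Let $P$ be the number of paths. Since $v\cdot v=4P$, we have $\sum_b\rho(d-\rho)=d^2-P$. So if $W\neq0$,

$$
\#\text{zeros}-\#\text{poles}\ \ge\ 2(d-1)L+2n+P-[0\in I].\tag{B.3}
$$

This bound extends to all allowed $\theta_j$. For any Laurent covector $t$, the covector $t(y)\hat\varphi(y)+t(1/y)K_\gamma^+(1/y)$ is symmetric. The points $\mu\theta_j^{\pm1}$ are distinct from their inverses, so $p_\gamma(\mu z)$ can be prescribed freely modulo $\Theta$. The conditions (23) thus have maximal rank on $\mathcal P_\gamma(M)$ for large $M$.

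Keeping $\psi$ fixed, we can therefore write any solution as a limit of solutions of bounded degree with generic $\theta_j$. The tensors $Z$ converge, because after clearing denominators they solve an injective linear system of bounded size. The divisibility of $W$ found above passes to the limit.

**The degree.** Expand (B.2) in formal lines at infinity. By Appendix A, no entry of $Q_e$ or $Q_o$ vanishes. Up to nonzero factors, the leading coefficient of $W$ is the Cauchy–Vandermonde determinant

$$
\det\big[(\omega_a\omega'_1-1)^{-1},\dots,(\omega_a\omega'_n-1)^{-1},\,1,\,\omega_a,\dots,\omega_a^{d-1}\big]_{a=1}^m .
$$

Here $\omega_a$ and $\omega_i'$ are the leading multipliers, under $y\to q^2y$, of the entries of $Q_e$ and of $y^{1-2L}Q_o$. Within a class they differ by nontrivial roots of unity, and between classes they differ by independence. Hence $W\ne0$.

The same computation applies at $0$. There the degrees of $p_\gamma$ are the same, while the powers $y^{c/N}$ and $\det G$ contribute with the opposite sign. The left side of (B.3) therefore equals $2\Sigma+2n(1-2L)$, where $\Sigma$ is the sum of the degrees of the $p_\gamma$ on all formal lines.

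A cycle contributes at most $s(j_M+j_{M-1})/N=M$ to $\Sigma$, where $M=M_\gamma$ and $j_{-1}=-j_0$. A path contributes at most $sj_M/N$. This is $M$ if the path contains the label $0$, and $M+\frac12$ otherwise. Comparing with (B.3), we get

$$
2\sum_\gamma M_\gamma-4nL\ \ge\ 2(d-1)L .
$$

Since $d+2n=N$, this is (24).
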